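\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\lc}{lc}

\title{Integral polynomial Pell equations in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scherr and Thompson classified the monic quartics $d\in\Z[x]$ for which $f^2-dg^2=1$ has a nontrivial solution in $\Z[x]$. We treat monic $d$ of every degree. If there is such a solution, then the fundamental solution over $\Q[x]$ is integral, has leading coefficient $1$ or $2$, and has degree at most $2\deg d-4$ when $\deg d\ge4$. This bound is attained in every even degree. It also holds for primitive $d$ with odd leading coefficient. We deduce a parametrization of all monic $d$ with a solution, and an explicit list of the sextics, which has four families and two sporadic members. For monic $d$ we also show that the negative Pell equation is solvable only when $d-1$ is a square. The proofs use neither Mazur's theorem nor a computer.
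\end{abstract}

\maketitle

\section{Introduction}

Call a nonconstant $d\in\Z[x]$ \emph{Pellian} if
\begin{equation}\label{pell}
f^2-dg^2=1
\end{equation}
has a solution $f,g\in\Z[x]$ with $g\neq0$. Then $d$ has even degree $2k$ and its leading coefficient $\lc d$ is a square, so we have an expansion
\[
\sqrt d=s_0x^k+s_1x^{k-1}+s_2x^{k-2}+\cdots\in\Q((1/x)),\qquad s_0>0 .
\]
Let $\nu(d)$ be the least $i$ for which $s_i$ has even denominator, or $\infty$ if there is none. The \emph{fundamental solution} is the solution of \eqref{pell} in $\Q[x]$ with $g\ne0$, with positive leading coefficients, and with $\deg f$ minimal. Two polynomials are \emph{equivalent} if they differ by a substitution $x\mapsto\pm x+a$ with $a\in\Z$.

\subsection*{Previous results}
Nathanson \cite{N} determined the Pellian polynomials $x^2+c$; see Murru \cite{Mu} for $P(x)^2+c$. Webb and Yokota \cite{WY} treated monic $d$ for which the continued fraction of $\sqrt d$ has period at most $2$. This covers all monic quadratics. Yokota \cite{Y} excluded monic quartics of period $4$.

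Scherr and Thompson \cite{ST} completed the monic quartic case. Up to equivalence, the only squarefree Pellian monic quartic of period at least $4$ is $(x^2-2)(x^2+2x-5)$. They also list the non-squarefree ones. Their proof combines Mazur's torsion theorem, Kubert's parametrizations and a computer calculation, so it is specific to degree $4$.

To our knowledge, in degree at least $6$ only special families have been treated. The same is true of the equation $f^2-dg^2=-1$; see \cite{AFV}.

\subsection*{New results}
Our main theorem has no restriction on the degree or the period, and $d$ need not be monic or squarefree.

\begin{thm}\label{main}
Let $d\in\Z[x]$ be a primitive Pellian polynomial of degree $2k$ with odd leading coefficient, and let $(f,g)$ be its fundamental solution.
\begin{enumerate}
\item[(a)] There are $c\in\{1,2\}$ and $D,E,G,H\in\Z[x]$, with positive odd leading coefficients, such that
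\begin{equation}\label{split}
d=DE,\qquad DG^2-EH^2=c,\qquad f=\tfrac2c\,DG^2-1,\qquad g=\tfrac2c\,GH .
\end{equation}
If $d$ is monic, then $D,E,G,H$ are monic, and so $\lc f\in\{1,2\}$.
\item[(b)] $\deg f=\nu(d)/c$.
\item[(c)] $\deg f\le 2k$, unless $c=1$ and both $D$ and $E$ have positive even degree. In that case $\deg f$ is even and $\deg f\le 4k-4$.
\end{enumerate}
In particular, $\deg f\le 4k-4$ whenever $k\ge2$.
\end{thm}

If $d$ is squarefree, the curve $y^2=d(x)$ has genus $k-1$, and the order of $\infty_+-\infty_-$ in its Jacobian divides $\deg f$. So for $k\geq2$ this order is at most four times the genus.

\begin{thm}\label{sharp}
For every $k\ge2$ there is a monic Pellian $d$ of degree $2k$ whose fundamental solution has $\deg f=4k-4$. If $k\neq4$, one can choose $d$ squarefree, with $\infty_+-\infty_-$ of order exactly $4k-4$.
\end{thm}

We do not decide whether a squarefree octic attains the bound.

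Call a pair of monic polynomials $G,H\in\Z[x]$ \emph{unimodular} if they generate the unit ideal of $\Z[x]$, that is, if their resultant is $\pm1$. For such a pair there are unique $\alpha,\beta\in\Z[x]$ with $\alpha G^2-\beta H^2=1$ and $\deg\alpha<2\deg H$.

\begin{cor}\label{param}
Let $d\in\Z[x]$ be monic and nonconstant.
\begin{enumerate}
\item[(a)] $d$ is Pellian if and only if
\[
d=(WH^2+c\alpha)(WG^2+c\beta)
\]
for some unimodular pair $(G,H)$, some $c\in\{1,2\}$, and some $W\in\Z[x]$ that is monic or zero. If $\deg d=2k$, one can take $\deg GH\le\max(k,3k-4)$.
\item[(b)] The equation $f^2-dg^2=-1$ is solvable in $\Z[x]$ if and only if $d-1$ is a square in $\Z[x]$.
\end{enumerate}
\end{cor}

In degree $6$ the answer is completely explicit.

\begin{thm}\label{sextic}
A monic sextic in $\Z[x]$ is Pellian if and only if it is equivalent to one of the following, where $c\in\{\pm1,\pm2\}$, $e\in\{\pm1\}$ and $t\in\Z$:
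\begin{enumerate}
\item[(i)] $D(DG^2-c)$, where $D,G\in\Z[x]$ are monic and $\deg D+\deg G=3$;
\item[(ii)] $\bigl(x^2(x+t)+c(1-2x)\bigr)\bigl((x+1)^2(x+t)-c(2x+3)\bigr)$;
\item[(iii)] $D(DG^2-c)/x^2$, where $D=x^2+c(1-2etx)$ and $G=x^2+tx+e$;
\item[(iv)] $x^2\bigl((x^2+tx+e)^2-2\bigr)$;
\item[(v)] $(x^2+1)(x^4+2x^3+4x^2+2x+2)$ or $(x^2-3)(x^4-2x^3+2x-2)$.
\end{enumerate}
\end{thm}

The quartic classification of \cite{ST} is recovered along the way, in Section~\ref{low}.

\subsection*{Method}
Factoring $f\pm1$ is a classical device for the Pell equation over $\Z$, and it gives \eqref{split} easily. The main point is that $G$ and $H$ have odd leading coefficients. To prove this we rescale $x$ over a ramified extension of $\Q_2$, so that $y^2=d$ reduces to an Artin--Schreier curve. This is the standard degeneration of a Kummer cover. The reduction has an explicit unit of degree $\nu(d)$, and we show that this unit lifts to a solution over $\Q[x]$. Once the leading coefficients are known to be odd, the degree bound follows from a calculation modulo $4$. For a general study of the reduction of $\sqrt d$ modulo primes, see Merkert \cite{Me}.

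\section{Factoring the fundamental solution}\label{prelim}

In Sections~\ref{prelim}--\ref{bound}, $d$ is as in Theorem~\ref{main}. A bar denotes reduction $\Z[x]\to\F_2[x]$, and $v$ is the $2$-adic valuation with $v(2)=1$. We often use the fact that $P^2\bmod 4$ depends only on $\bar P$.

Put $z=1/x$. Let $K$ be a field of characteristic $0$. Then $d$ is not a square in $K[x]$, since otherwise both factors $f\pm g\sqrt d$ of $1$ would be constant. We regard $K[x][\sqrt d]$ as a subring of $K((z))$, and write $\sigma$ for its automorphism $\sqrt d\mapsto-\sqrt d$. The degree and leading coefficient of a Laurent series refer to its highest power of $x$.

The solutions of \eqref{pell} in $\Q[x]$ correspond to the elements of norm $1$ in $\Q[x][\sqrt d]$. For such an element $\xi=p+q\sqrt d$ we have $2p=\xi+\xi^{-1}$ and $2q\sqrt d=\xi-\xi^{-1}$. Hence $\deg\xi=0$ only for $\xi=\pm1$. If $\deg\xi>0$, then $\deg\xi=\deg p$ and $\lc\xi=2\lc p$. It follows that the elements of norm $1$ are the $\pm u^j$ with $j\in\Z$, where
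\[
u=f+g\sqrt d
\]
is given by the fundamental solution.

For $j\geq 1$, let $C_j\in\Z[T]$ be the monic polynomial of degree $j$ with $C_j(\xi+\xi^{-1})=\xi^j+\xi^{-j}$. We have $C_{2j}=C_j^2-2$, and for odd $j$ the lowest term of $C_j$ is $\pm jT$. Therefore
\begin{equation}\label{dickson}
C_j\bmod 2\ \text{ vanishes at $T=0$ to order exactly }2^{v(j)}.
\end{equation}

\begin{lemma}\label{factor}
We have $f,g\in\Z[x]$. There are $c\in\{1,2\}$ and $D,E,G,H\in\Z[x]$, with positive leading coefficients, that satisfy \eqref{split}. Moreover $\bar G\bar H\ne0$, and if $c=1$ then $D$ is nonconstant.
\end{lemma}

\begin{proof}
Some $u^j$ with $j\ge1$ lies in $\Z[x][\sqrt d]$, so $C_j(2f)\in2\Z[x]$. Since $\Z[x]$ is integrally closed, $2f\in\Z[x]$. Its reduction $\overline{2f}$ is a root of $C_j\bmod 2$, so it is constant. Since $d$ is primitive and $(2f)^2-4=d(2g)^2$, Gauss's lemma gives $2g\in\Z[x]$. Now $(\overline{2f})^2=\bar d\,(\overline{2g})^2$ and $\deg\bar d>0$. So $\overline{2f}=\overline{2g}=0$, and $f,g\in\Z[x]$.

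Put $c=1$ if $\bar f=1$, and $c=2$ otherwise. The polynomials $P_\pm=c(f\pm1)/2$ lie in $\Z[x]$ and are coprime there. Their product is $d(cg/2)^2$, so $cg/2\in\Z[x]$. Sort the prime factors of $d$ and of $cg/2$ according to which of $P_\pm$ they divide. This gives $d=DE$ and $cg/2=GH$ with $P_+=DG^2$ and $P_-=EH^2$, which is \eqref{split}. Both $D$ and $E$ are primitive with odd leading coefficient. In particular, if one of them is constant modulo $2$, then it equals $1$.

If $c=2$, then $\bar P_\pm\ne0$, so $\bar G\bar H\neq0$. Let $c=1$. Then $D\ne1$, since otherwise $G+H\sqrt d$ would be a square root of $u$ of norm $1$. If $\bar H=0$, then $\bar D\bar G^2=1$, so $D=1$, which we have excluded. If $\bar G=0$, then likewise $E=1$ and $\bar H=1$. This gives $DG^2-EH^2\equiv-1\pmod 4$, a contradiction.
\end{proof}

\section{The leading coefficient}\label{lead}

In this section we prove parts (a) and (b) of Theorem~\ref{main}. Write
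\[
U=u^c=2F+1+2\Gamma\sqrt d,\qquad
(F,\Gamma)=\begin{cases}(EH^2,\ GH)&\text{if }c=1,\\ (dg^2,\ fg)&\text{if }c=2.\end{cases}
\]
Then $F(F+1)=d\Gamma^2$. Lemma~\ref{factor} gives $\bar\Gamma\neq0$; for $c=2$, note that $\bar f^2=1+\bar d\bar g^2\ne0$. Put
\[
N=\deg F=c\deg f,\qquad \nu=\deg\bar F=k+\deg\bar\Gamma\ \ge\ k .
\]
We will show that $\nu=\nu(d)$ and that $N=\nu$.

\subsection*{Step 1: the expansion of $\sqrt d$}
In both cases $F=PQ^2$ with $\lc P$ odd and $\bar Q\ne0$. Replace $Q$ by a monic lift of $\bar Q$. This gives $\Phi\in\Z[x]$ of degree $\nu$, with odd leading coefficient, such that $F\equiv\Phi\pmod4$. Let $\Psi$ be a monic lift of $\bar\Gamma$. Then
\[
d\Psi^2\equiv\Phi(\Phi+1)\pmod 4 .
\]
Both sides have degree $2\nu$, and their leading coefficients are odd squares. Their quotient is therefore the square of a unit of $\Z_2$ times an element of $1+4z\Z_2[[z]]$. Since $\sqrt{1+4T}\in1+2T\Z[[T]]$, the quotient is the square of a unit of $\Z_2[[z]]$. Hence
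\begin{equation}\label{root}
\sqrt d=x^k\rho(z)\sqrt{1+1/\Phi},\qquad \rho=\sum_{i\ge0}\rho_iz^i\in\Z_2[[z]]^\times .
\end{equation}
As $\sqrt{1+1/\Phi}=1+z^\nu/(2\lc\Phi)+\cdots$, it follows that $\nu(d)=\nu$.

Also, $\rho^2$ is congruent modulo $z^\nu$ to the polynomial $z^{2k}d(1/z)$, which has degree at most $2k$. Taking the coefficient of $z^{2i}$ modulo $2$ gives
\begin{equation}\label{even}
\rho_i\in2\Z_2\qquad\text{for }k<i<\nu/2 .
\end{equation}

\subsection*{Step 2: an integral model}
Let $K=\Q_2(\pi)$ with $\pi^\nu=2$. Its ring of integers $\OO$ has uniformizer $\pi$ and residue field $\F_2$. Put
\[
X=\pi^2x,\qquad Z=1/X,\qquad Y=\pi^{2k}\sqrt d,\qquad \Lambda=\OO[[Z]][X]\subset K((z)).
\]
A tilde denotes the reduction $\Lambda\to\Lambda/\pi\Lambda=\F_2((Z))$. An element of $\Lambda$ is a unit exactly when its leading coefficient with respect to $X$ lies in $\OO^\times$.

Since $z=\pi^2Z$, we have $1/\Phi=4\tau$ with $\tau\in Z\OO[[Z]]$ and $\tilde\tau=Z^\nu$. Thus $\sqrt{1+1/\Phi}=1+2\omega$, where $\omega\in Z\OO[[Z]]$ and
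\[
\tilde\omega^2+\tilde\omega=Z^\nu .
\]
The series
\[
\eta=1+\tilde\omega^{-1}=1+X^\nu+X^\nu\tilde\omega
\]
has degree $\nu$ and satisfies
\begin{equation}\label{eta}
\eta+\eta^{-1}=X^\nu .
\end{equation}
So $\eta$ and $\eta^{-1}$ are integral over $\F_2[X]$. They cannot both be polynomials. Hence $\eta\notin\F_2(X)$, and so $\tilde\omega\notin\F_2(X)$.

Write $X^k\rho(\pi^2Z)=A+2R$, where
\[
A=\sum_{i\le k}\rho_i\pi^{2i}X^{k-i}\in\OO[X],\qquad
R=\sum_{i>k}\rho_i\pi^{2i-\nu}X^{k-i}.
\]
By \eqref{even}, $R\in\Lambda$. Also $\tilde A=X^k$, and $\tilde R$ has finitely many terms. By \eqref{root}, $Y=(A+2R)(1+2\omega)$, which is a unit of $\Lambda$. Put
\[
w=\frac{Y-A}2=R+(A+2R)\omega\in\Lambda .
\]
Then $\tilde w=\tilde R+X^k\tilde\omega\notin\F_2(X)$, and
\[
w^2+Aw=(Y^2-A^2)/4\in K[X]\cap\Lambda=\OO[X].
\]
So $S=\OO[X]+\OO[X]w$ is a subring of $\Lambda$, and $S[1/\pi]=K[x][\sqrt d]$. It is stable under $\sigma$, because $\sigma w=-A-w$. For $\xi\in S$,
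\begin{equation}\label{traces}
\xi\,\sigma\xi,\qquad \xi+\sigma\xi,\qquad (\xi-\sigma\xi)/Y\qquad\text{all lie in }\OO[X].
\end{equation}
Since $1$ and $\tilde w$ are linearly independent over $\F_2(X)$, we have $S\cap\pi^j\Lambda=\pi^jS$ for all $j\geq0$. In particular $\tilde S=S/\pi S$ is a subring of $\F_2((Z))$, and so it is a domain.

We need two facts about $\tilde S$.

First, \emph{$\eta$ is a unit of $\tilde S$.} Indeed, $\eta-X^{\nu-k}\tilde w$ lies in $\F_2(X)$. It is integral over $\F_2[X]$ because $\nu\ge k$, so it is a polynomial. Thus $\eta\in\tilde S$, and $\eta^{-1}\in\tilde S$ by \eqref{eta}.

Second, \emph{a unit of $\tilde S$ is determined by its degree.} Indeed, the norm of a unit $\xi$ lies in $\F_2[X]^\times=\{1\}$, so $\xi+\xi^{-1}$ is the trace of $\xi$ and is a polynomial. If $\deg\xi=0$, this polynomial has negative degree, so it is zero. Then $\xi^2=1$ and $\xi=1$.

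\subsection*{Step 3: $N/\nu$ is an odd integer}
Write $U=\pi^jU_0$ with $j\in\Z$ and $U_0\in S\setminus\pi S$. As $\tilde S$ is a domain, $\pi^{-2j}=U_0\,\sigma U_0$ lies in $S\setminus\pi S$. So $j=0$, and $U$ is a unit of $S$ and hence of $\Lambda$. Its leading coefficient with respect to $X$ is $4\pi^{-2N}\lc F$, and this must lie in $\OO^\times$. Therefore $\deg\tilde U=N$, and
\begin{equation}\label{ratio}
2N/\nu=2+v(\lc F)\in\Z .
\end{equation}

Let $\Theta=U+U^{-1}=2+4F$, which lies in $\OO[X]$. Write $F=\sum a_ix^i$. The constant term of $\Theta$ is even, and for $i\ge1$ the coefficient of $X^i$ is $a_i\pi^{2(\nu-i)}$. Since $a_\nu$ is odd, $\tilde\Theta$ vanishes at $X=0$ to order exactly $\nu$.

The units $\tilde U^\nu$ and $\eta^N$ have the same degree, so they are equal. By \eqref{eta},
\[
C_\nu(\tilde\Theta)=C_N(X^\nu)\qquad\text{in }\F_2[X].
\]
Comparing orders at $X=0$ by \eqref{dickson} gives $2^{v(\nu)}\nu=2^{v(N)}\nu$. Together with \eqref{ratio}, this shows that $\ell=N/\nu$ is an odd integer. Comparing degrees again gives $\tilde U=\eta^\ell$.

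\subsection*{Step 4: $U$ is an $\ell$-th power over $K$}
As $\ell$ is odd, every element of $\OO^\times=1+\pi\OO$ has an $\ell$-th root in $\OO^\times$, and $(1+T)^{1/\ell}\in\Z_2[[T]]$. Since $\ell\mid N$, there is $V\in\Lambda^\times$ with $V^\ell=U$. The only root of unity in $\F_2((Z))$ is $1$, so $\tilde V=\eta$.

Choose $V_1\in S$ with $\tilde V_1=\eta$, and define
\[
V_{j+1}=V_j-\ell^{-1}V_j\,(V_j^\ell U^{-1}-1)\in S .
\]
If $V_j=V(1+\varepsilon)$ with $\varepsilon\in\pi^j\Lambda$, then $V_{j+1}\equiv V\pmod{\varepsilon^2\Lambda}$. So $V_j\equiv V\pmod{\pi^j\Lambda}$ for all $j$.

It follows that $V_j^\ell-U\in S\cap\pi^j\Lambda=\pi^jS$. Taking norms gives $(V_j\,\sigma V_j)^\ell\equiv1\pmod{\pi^j}$. Also $V_j\,\sigma V_j\equiv1\pmod\pi$, because $\eta$ has norm $1$. As $\ell$ is odd, we get $V_j\,\sigma V_j\equiv1\pmod{\pi^j}$. Thus $\sigma V_j\equiv V^{-1}\pmod{\pi^j\Lambda}$.

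By \eqref{traces}, the series $V+V^{-1}$ and $(V-V^{-1})/Y$ are congruent to polynomials modulo $\pi^j\Lambda$ for every $j$. So their coefficients at negative powers of $X$ vanish. Hence there are $p,q\in K[x]$ with
\[
V=p+q\sqrt d,\qquad V^{-1}=p-q\sqrt d .
\]

\subsection*{Step 5: descent to $\Q$}
Let $\lambda\in K^\times$ be the leading coefficient of $V$ with respect to $x$, so that $\lambda^\ell=\lc U\in\Q$. The series $V/\lambda$ is the $\ell$-th root of $U/\lc U$ with leading coefficient $1$, so it lies in $\Q((z))$. Apply a $\Q$-linear projection $K\to\Q$ to all coefficients in
\[
V/\lambda=p/\lambda+(q/\lambda)\sqrt d .
\]
The left side is unchanged, and $1,\sqrt d$ are linearly independent over $K(x)$. So $p/\lambda$ and $q/\lambda$ are unchanged, that is, they lie in $\Q[x]$. Taking norms gives $\lambda^{-2}\in\Q$. Since $\lambda^\ell\in\Q$ and $\ell$ is odd, $\lambda\in\Q$.

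Thus $V$ is an element of norm $1$ in $\Q[x][\sqrt d]$, say $V=\pm u^j$. From $V^\ell=u^c$ we get $j\ell=c\in\{1,2\}$, so $\ell=1$.

We have shown that $c\deg f=N=\nu=\nu(d)$, which is part (b). By \eqref{ratio}, $\lc F$ is odd. If $c=1$, then $F=EH^2=DG^2-1$. If $c=2$, then $F=dG^2H^2$. In both cases $\lc G$ and $\lc H$ are odd.

Finally, suppose that $d$ is monic. Then $\sqrt d\in\Z[\frac12]((z))$, and $u$ is a unit of this ring. So $\lc u=\frac4c\lc(DG^2)=\frac4c\lc(EH^2)$ is a power of $2$. Therefore $D,E,G,H$ are monic. This proves part (a).\qed

\section{The degree bound}\label{bound}

We prove Theorem~\ref{main}(c). Put $n=\deg f$, so that
\begin{equation}\label{degs}
n=\deg D+2\deg G=\deg E+2\deg H,\qquad \deg G+\deg H=n-k .
\end{equation}
By part (a), reduction modulo $2$ preserves the degrees of $D,E,G,H$.

\emph{Suppose that $c=2$.} Then $\lc f$ and $\lc g$ are odd, and $dg^2=(f+1)^2-2(f+1)$. So $\bar d$ is a square. Write $d=A^2+2B$ with $A,B\in\Z[x]$. Then $\bar A\bar g=\bar f+1$, so $A^2g^2\equiv(f+1)^2\pmod4$. It follows that $\bar B\bar g^2=\bar f+1$. Thus $2(n-k)\le n$, that is, $n\le2k$.

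\emph{Suppose that $c=1$.} Then $\bar G$ and $\bar H$ are coprime. Differentiating $F=EH^2=DG^2-1$ gives
\[
\bar F'=\bar E'\bar H^2=\bar D'\bar G^2 .
\]
If $\bar F'\ne0$, then it is divisible by $\bar G^2\bar H^2$. So $2(n-k)\le n-1$, and $n<2k$.

Assume now that $\bar F'=0$. Then $\bar D$ and $\bar E$ are squares. Write $\deg D=2r$ and $\deg E=2s$, so that $r+s=k$. We have $\lc D\equiv\lc E\pmod4$. If both are $3$ modulo $4$, replace $(D,G,E,H)$ by $(-E,H,-D,G)$. This preserves the equation $DG^2-EH^2=1$, and it does not occur if $D$ or $E$ is constant. We can now write
\[
D=A_1^2+2B_1,\qquad E=A_2^2+2B_2,
\]
with $A_1,A_2\in\Z[x]$ monic of degrees $r,s$, and with $\deg\bar B_1<2r$ and $\deg\bar B_2<2s$.

Modulo $2$, the equation $DG^2-EH^2=1$ gives $\bar A_1\bar G=\bar A_2\bar H+1$. Hence
\[
A_1^2G^2\equiv A_2^2H^2+2A_2H+1\pmod4 .
\]
The same equation modulo $4$ therefore gives
\begin{equation}\label{mod4}
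\bar B_1\bar G^2+\bar B_2\bar H^2=\bar A_2\bar H .
\end{equation}
In particular $\bar H$ divides $\bar B_1$. By Lemma~\ref{factor}, $r\geq1$. There are three cases.
\begin{enumerate}
\item[(1)] $s=0$. Then $E=1$, and \eqref{mod4} reads $\bar B_1\bar G^2=\bar H$. By coprimality $G$ is constant, so $n=2k$.
\item[(2)] $s\ge1$ and $\bar B_1=0$. Then $\bar B_2\bar H=\bar A_2$, so $\deg H\le s$ and $n\le4s\le4k-4$.
\item[(3)] $s\ge1$ and $\bar B_1\neq0$. Then $\deg H\le2r-1$, so $n\le2s+4r-2\le4k-4$.
\end{enumerate}
So $n>2k$ is possible only in cases (2) and (3), where $D$ and $E$ have positive even degree. Whenever they do, $n$ is even by \eqref{degs}, and $2k\le4k-4$. This completes the proof of Theorem~\ref{main}.\qed

\section{Proof of Corollary~\ref{param}}

We use the following fact:
\begin{equation}\label{regular}
2\notin\mathfrak m^2\quad\text{for every maximal ideal $\mathfrak m$ of }\Z[x].
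\end{equation}
Indeed, if $2\in\mathfrak m$, then $\mathfrak m=(2,P)$ with $P$ monic and nonconstant. Then $\mathfrak m^2\subset(4,P)$, and $\Z[x]/(4,P)$ is a nonzero free $\Z/4$-module.

Also note that any identity
\begin{equation}\label{identity}
DG^2-EH^2=c\in\{\pm1,\pm2\}
\end{equation}
in $\Z[x]$, with $GH\ne0$ and $DE$ nonconstant, shows that $DE$ is Pellian. A solution is given by the formulas for $f$ and $g$ in \eqref{split}.

(a) The polynomials $D=WH^2+c\alpha$ and $E=WG^2+c\beta$ satisfy \eqref{identity}, so the condition is sufficient.

Conversely, let $d$ be Pellian, and take monic $D,E,G,H$ from Theorem~\ref{main}. A maximal ideal containing $G$ and $H$ would contain $c$ in its square. So $(G,H)$ is unimodular by \eqref{regular}. Then $D\equiv c\alpha\pmod{H^2}$. Hence $D=WH^2+c\alpha$, where the quotient $W$ is monic or zero, and $E=WG^2+c\beta$. The bound on $\deg GH$ follows from \eqref{degs} and Theorem~\ref{main}(c).

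(b) Sufficiency is clear. Suppose that $\xi=p+q\sqrt d$ has norm $-1$, with $p,q\in\Z[x]$. Then $\xi^2$ shows that $d$ is Pellian, and $\xi^2=u^j$ for some $j$. If $j$ were even, then $\xi=\pm u^{j/2}$ would have norm $1$. So $j$ is odd, and after multiplying $\xi$ by a power of $u$ we may assume that $\xi^2=u$.

Then $f=2p^2+1$. So $c=1$, $EH^2=p^2$ and $DG^2=dq^2$. Thus $E$ divides both $DG^2$ and $EH^2$, and so $E=1$. Now $\bar F=\bar H^2$, and we are in case (1) of Section~\ref{bound}. Hence $G=1$ and $d=H^2+1$.\qed

\section{Quartics and sextics}\label{low}

Let $d$ be monic and Pellian of degree $2k$, with $k\in\{2,3\}$. Take monic $D,E,G,H$ as in Theorem~\ref{main}. We now allow $c\in\{\pm1,\pm2\}$ in \eqref{identity}, so that we may interchange $(D,G)$ and $(E,H)$. By Theorem~\ref{main}(c) and \eqref{degs}, we may assume that one of the following holds:
\begin{enumerate}
\item[(A)] $\deg H\le\deg G$ and $\deg G+\deg H\le k$;
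\item[(B)] $k=3$, $c=\pm1$, $\deg D=\deg H=2$ and $\deg G=3$.
\end{enumerate}
Each polynomial found below comes with an identity \eqref{identity}, so it is Pellian. The analysis therefore proves both directions of Theorem~\ref{sextic}.

\subsection*{Case (A)}
If $H=1$, then $d=D(DG^2-c)$ with $\deg D+\deg G=k$. For $k=3$ this is family (i).

Otherwise $\deg H=1$, and after a translation $H=x$. From $D(0)G(0)^2=c$ we get $G(0)=\pm1$.

Suppose that $\deg G=1$. After interchanging and translating if necessary, $G=x+1$. Since $(1-2x)(x+1)^2+(2x+3)x^2=1$, the solutions of \eqref{identity} are
\[
D=Wx^2+c(1-2x),\qquad E=W(x+1)^2-c(2x+3),
\]
with $W$ monic of degree $k-2$. For $k=3$ this is family (ii). For $k=2$ we have $W=1$, and $x\mapsto-1-x$ changes the sign of $c$. The values $c=1$ and $c=2$ give
\[
(x-1)^2(x^2-2)\qquad\text{and}\qquad(x^2-4x+2)(x^2-2x-5).
\]
These are equivalent to $x^2(x^2-2x-1)$ and $(x^2-2)(x^2+2x-5)$. Together with the polynomials $D(DG^2-c)$, they give all monic Pellian quartics up to equivalence, in agreement with \cite{ST,WY}.

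Suppose that $\deg G=2$. Then $k=3$, $\deg D=2$, and $G=x^2+tx+e$ with $e=\pm1$. The condition $DG^2\equiv c\pmod{x^2}$ means that $D=x^2+c(1-2etx)$. This is family (iii).

\subsection*{Case (B)}
We must solve $cDG^2\equiv1\pmod{H^2}$. Write $G=(x+a)H+L$ with $a\in\Z$ and $\deg L\le1$, and let $b$ be the coefficient of $x$ in $L$. Then $L$ is a unit of the rank two $\Z$-algebra $\Z[x]/(H)$. Let $e=\pm1$ be its norm and $T$ its trace. By the Cayley--Hamilton theorem and a comparison of the coefficients of $x^2$,
\begin{equation}\label{CH}
L^2-TL+e=b^2H\qquad\text{in }\Z[x].
\end{equation}
Put $M=e(T-L)$, so that $LM=1-eb^2H$. Then $cD\equiv M^2\pmod H$. Comparing coefficients of $x^2$ gives
\begin{equation}\label{Dform}
cD=M^2+(c-b^2)H .
\end{equation}
Hence
\[
cDG^2\equiv1+H\bigl(-2eb^2+(c-b^2)L^2+2(x+a)M\bigr)\pmod{H^2}.
\]
The bracket must vanish modulo $H$. Multiply it by $L$, and use $L^3\equiv(T^2-e)L-eT\pmod H$. We obtain an equality of polynomials of degree at most $1$:
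\begin{equation}\label{linear}
2(x+a)=\bigl(2eb^2+(b^2-c)(T^2-e)\bigr)L-(b^2-c)eT .
\end{equation}
The coefficients of $x$ give
\begin{equation}\label{dioph}
b\,\bigl(2eb^2+(b^2-c)(T^2-e)\bigr)=2 .
\end{equation}
If $b=\pm2$, this requires $3T^2+5e=\pm1$ (for $c=1$) or $5T^2+3e=\pm1$ (for $c=-1$). Neither has an integer solution. So $b=\pm1$.

Translate $x$ so that $M(0)=0$, and put $t=bT$. Then $L=b(x+t)$, and \eqref{CH} and \eqref{Dform} give
\[
H=x^2+tx+e,\qquad D=cx^2+(1-c)H .
\]

If $c=1$, then $b=e$ by \eqref{dioph} and $a=t$ by \eqref{linear}. So $D=x^2$ and $G=(x+t)(H+e)$. Then $xG=H^2-1$ and $E=H^2-2$. This is family (iv).

If $c=-1$, then \eqref{dioph} reads $bT^2=1$. So $b=1$ and $t=\pm1$, and \eqref{linear} gives $a=t-et$. The substitution $x\mapsto-x$ changes the sign of $t$, so we may take $t=1$. Then
\[
H=x^2+x+e,\qquad D=x^2+2x+2e,\qquad G=(x+1-e)H+x+1 .
\]
After the substitution $x\mapsto-1-x$, the values $e=1$ and $e=-1$ give
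\begin{equation}\label{sporadic}
\begin{aligned}
(x^4+2x^3+4x^2+2x+2)(x^2+x+1)^2-(x^2+1)(x^3+2x^2+3x+1)^2&=1,\\
(x^4-2x^3+2x-2)(x^2+x-1)^2-(x^2-3)(x^3-x+1)^2&=1 .
\end{aligned}
\end{equation}
These yield the two polynomials in (v). Theorem~\ref{sextic} is proved.\qed

\section{Sharpness}

\begin{lemma}\label{fund}
Let $D,E,G,H\in\Z[x]$ be monic, with $D$ and $E$ nonconstant and $DG^2-EH^2=c\in\{1,2\}$. Put $d=DE$ and $n=\deg DG^2$. Then the fundamental solution for $d$ has $\deg f=n$. If $d$ is squarefree, then $\infty_+-\infty_-$ has order $n$.
\end{lemma}

\begin{proof}
The element $\frac2cDG^2-1+\frac2cGH\sqrt d$ equals $u^j$ for some $j\ge1$, and its leading coefficient is $4/c$. By Lemma~\ref{factor}, $\lc u\ge2$. So either $j=1$, or $j=2$ and $c=1$. In the second case $DG^2=f^2$. A root of $D$ is then a common root of $f$ and $d$, contradicting \eqref{pell}. Hence $j=1$.

Let $d$ be squarefree, and let $n_0$ be the order of $\infty_+-\infty_-$, so that $n_0\mid n$. There is a unit $\xi=p+q\sqrt d$ of $\Q[x][\sqrt d]$ of degree $n_0$. Its norm is a constant $\gamma$. Since $\xi^2/\gamma$ has norm $1$, we have $n\mid2n_0$. If $n=2n_0$, then $u=\pm\xi^2/\gamma$, so one of $f\pm1$ is a constant multiple of $p^2$. Then $D$ or $E$ is a square, a contradiction. So $n_0=n$.
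\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $m=k-1$. With $H=x^m+1$ and $G=(H^2-1)/x$, we have
\[
x^2G^2-(H^2-2)H^2=1 .
\]
By Lemma~\ref{fund}, $d=x^2(H^2-2)$ has $\deg f=4m$. This proves the first assertion.

We turn to squarefree examples. For $m=1$, apply Lemma~\ref{fund} to
\[
(x^2-4x+2)(x+1)^2-(x^2-2x-5)x^2=2 .
\]
For $m=2$, apply it to \eqref{sporadic}. The quartic factors there are Eisenstein at $2$, so both sextics are squarefree.

Let $m\ge4$. We will choose $D\in\{x^2-4,\,x^2-8\}$, a factorization $D=q_1q_2$ into monic polynomials, and $H,R,J\in\Z[x]$ such that
\begin{itemize}
\item $H$ is monic of degree $m$ and coprime to $q_2$, and $\deg R\le m/2$;
\item $\deg J=2\deg q_2-1$ and $\lc J=\pm1$;
\item $q_1R^2=q_2+4H$, and $JH^2\equiv R(2H-q_2)\pmod{q_2^2}$.
\end{itemize}

For odd $m\geq5$, put $P=(x+2)^{(m-1)/2}$ and take
\[
q_1=x-2,\quad q_2=x+2,\quad R=2P+1,\quad H=(x-2)P(P+1)-1,\quad J=-(x+4).
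\]
The conditions hold because $R\equiv1$ and $H\equiv-1$ modulo $q_2^2$.

For even $m\geq4$, take $q_1=1$, $q_2=q=x^2-8$, and
\[
R=x+2+2qQ,\qquad H=x+3+(x+2)qQ+q^2Q^2,\qquad J=2(x-2)+qJ_1,
\]
where
\[
(Q,J_1)=\begin{cases}(1,\ x-4)&\text{if }m=4,\\ (x+4,\ x-8)&\text{if }m=6,\\ (1+x^{(m-8)/2}q,\ x-4)&\text{if }m\ge8.\end{cases}
\]
Then $R^2=q+4H$, and expanding gives
\[
JH^2-R(2H-q)\equiv q\,(x+3)\bigl((x+3)J_1+x+4Q\bigr)\pmod{q^2}.
\]
In each of the three cases the last factor is divisible by $q$. So the conditions hold.

With these choices and a suitable sign,
\[
G=\pm\frac{JH^2-R(2H-q_2)}{q_2^2}\in\Z[x]
\]
is monic of degree $2m-1$. Moreover
\[
q_2^4DG^2\equiv q_2(q_2+4H)(q_2-2H)^2\equiv q_2^4\pmod{H^2}.
\]
So $E=(DG^2-1)/H^2$ is a monic polynomial in $\Z[x]$ of degree $2m$. Thus $d=DE$ has degree $2k$, and $\deg DG^2=4m$. By Lemma~\ref{fund}, it remains to show that $d$ is squarefree.

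Since $D\equiv x^2\pmod4$, the polynomial $\bar E$ is a square. Write $E=A_2^2+2B_2$ with $A_2$ monic of degree $m$. The derivation of \eqref{mod4} applies with $\bar B_1=0$, and gives $\bar B_2\bar H=\bar A_2$. Comparing degrees gives $\bar B_2=1$, so $E\equiv A_2^2+2\pmod4$.

Suppose that $E$ has a repeated monic nonconstant factor. Let $\mathfrak m$ be a maximal ideal containing this factor and $2$. Then $E\in\mathfrak m^2$ and $A_2\in\mathfrak m$, so $2\in\mathfrak m^2$. This contradicts \eqref{regular}. Hence $E$ is squarefree. As $D$ is squarefree and coprime to $E$, the product $d$ is squarefree.
\end{proof}

\begin{remark}
If even leading coefficients are allowed, there is no bound for $\deg f$ that is linear in $\deg d$. For odd $n\ge3$, let $\psi_n$ be the minimal polynomial of the unit $2\cos(2\pi/n)$. Then $d=(x^2-1)\psi_n(2x)^2$ is primitive of degree $\varphi(n)+2$. Write $(x+\sqrt{x^2-1})^j=f_j+g_j\sqrt{x^2-1}$. Since $g_j(\cos\theta)=\sin j\theta/\sin\theta$, the polynomial $\psi_n(2x)$ divides $g_j$ exactly when $n\mid j$ (compare \cite{K}). So $d$ is Pellian with $\deg f=n$, and $n/(\varphi(n)+2)$ is unbounded.
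\end{remark}

\end{document}
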